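\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Kinetic Theory with Error Bounds for Electrons Near a Positive Ion at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic equation of Wrighton and Dufty for electrons near an ion of
charge number $Z$ is exact at short times, but its later error has not been
controlled. It is extended here by an elastic memory term built from the same
equilibrium one and two electron densities. This reduces the short time error
of density correlations from order $t^{4}$ to order $t^{6}$. At finite times
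the extended equation is proved to reproduce the density, current, and
electric field correlations of the many-body dynamics with an error of
relative order $\N^{-1/6}$, where $\N$ is the positive charge within the
regularization length of the ion. The electron repulsion is not softened, and
the regularization of the ion is assumed smooth. The bound is uniform in the
volume, in $Z$, and in the temperature, from the Vlasov regime down to zero.
It implies that at large $Z$ the field covariance saturates and its decay is
collective rather than orbital. Finally, the original equation, with its
original exponential regularization, is proved to become exact at all finite
times for weak electron - electron coupling and any fixed ion - electron
coupling.
\end{abstract}

\maketitle

\section{Introduction}

A highly charged ion in an electron gas poses a kinetic problem with no
obvious small parameter. The electron density around it is strongly
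distorted, and the accumulated electrons can be strongly coupled to each other
even when the distant ones are not. Wrighton and Dufty \cite{WD} treated
equilibrium time correlation functions for this system by keeping the exact
initial generator of the one electron dynamics at all later times. The result
is a linear Vlasov equation whose potentials are renormalized by the static
correlations. It explains trends seen in simulations \cite{talin} and has
since been generalized to many fixed ions and to quantum electrons \cite{DW}.
This Markovian approximation comes with no estimate of its error. The same is
true of theories that add collisional memory for uniform plasmas
\cite{memory,levan}. The purpose of this paper is to give a kinetic equation
with the same static input that is more accurate at short times, and whose
error at finite times is bounded independently of the coupling.

Rigorous results on the time dependence of fluctuations concern the mean field
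scaling, in which the temperature is proportional to the number of particles.
Smooth forces were treated by Braun and Hepp \cite{BH}. For the three
dimensional Coulomb force the closest result is that of Duerinckx and Jabin
\cite{DJ1}. They derive the linearized Vlasov equation near Gibbs equilibrium
in a fixed box or trap, when the scaled temperature is fixed and large enough.
Their theorem does not state a rate. They have announced an extension to
larger perturbations, again at high temperature \cite{DJ2}. Coulomb particles
have also been followed into the quasineutral regime \cite{super}, but at the
level of the mean flow and not of thermal fluctuations. None of these results
applies when $Z$ is increased at fixed density and temperature, which is the
situation of Ref.~\onlinecite{WD}.

The extended equation is obtained in Section \ref{sec2} by enlarging the space
onto which the Liouville operator is projected. The main result, Theorem
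\ref{thm2} of Section \ref{sec3}, bounds its error by a power of the charge
$\N$ in the core. Neither coupling constant enters the bound, and neither does
the volume. The linearized Vlasov equation about the Poisson - Boltzmann state
obeys the same bound for currents. For these observables the limit of
Ref.~\onlinecite{DJ1} therefore acquires a rate and extends to the
thermodynamic limit and to arbitrarily strong coupling. The electric field at
the ion is considered in Section \ref{sec4}, where its autocorrelation
function is determined for large $Z$. Section \ref{sec5} returns to the
original equation and potential. Limitations are listed in the last Section.

Several ingredients are borrowed. Renormalized Vlasov equations and their
interpretation as projections are classical \cite{zwanzig}. The use of the
averaged Hessian of the potential energy to satisfy the fourth frequency
moment is familiar for uniform fluids \cite{moment}, and an inhomogeneous
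quantum counterpart is given in Ref.~\onlinecite{nazarov}. Singular forces are
controlled in $L^{q}$ with $q<2$, as in Refs.~\onlinecite{DJ1,DJ2}; the second
of these also proceeds by estimating the defect of an approximate solution of
the Liouville equation. Maximum principles, spherical averaging, and
exponential moments of the potential have been applied to the static Coulomb
gas by Thoma and by Cohen and Hern\'{a}ndez \cite{thoma}. The static estimates
needed here are proved in Appendix \ref{appB}.

\section{Correlation Functions and Extended Kinetic Equation}
\label{sec2}

Units are chosen so that the electron mass and charge, Boltzmann's constant,
and the regularization length $\delta$ of the ion are unity, and $T=1/\beta$.
The electrons move in a periodic cube of side $\ell\geq10$ and interact through
the periodic solution of
\begin{equation}
(\ell^{-2}-\nabla^{2})G=4\pi\delta(\br).
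\end{equation}
This is the Coulomb potential with the customary convergence factor
\cite{fetter} $e^{-r/\ell}$, which disappears in the thermodynamic limit. If
$r$ is the periodic distance, then $G\geq e^{-r/\ell}/r$, and by scaling the
derivatives of $G$ of order $k$ are $O(r^{-1-k})$ uniformly in $\ell$. The
Hamiltonian is
\begin{equation}
H=\sum_{i}\frac{v_{i}^{2}}{2}+U,\qquad
U=\sum_{i}V(\br_{i})+\sum_{i<j}G(\br_{i}-\br_{j}),\qquad V=-G*n_{+},
\end{equation}
where $n_{+}=n_{e}+Zw$ is the density of positive charge. The form factor $w$
is the periodic sum of a fixed positive function of unit integral. It is taken
to be smooth until Section \ref{sec5}. The exponential regularization
$-Z(1-e^{-r})/r$ of Ref.~\onlinecite{WD} corresponds to $w=e^{-r}/4\pi r$.

Averages are grand canonical, with weight $n_{e}^{N}e^{-\beta U}/N!$ for the
positions and a Maxwellian $\phi(v)$ for each velocity. The notation
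$\|X\|_{q}=\langle|X|^{q}\rangle^{1/q}$ is used. The exact one, two, and three
electron densities are $n$, $n_{2}$, $n_{3}$. The coupling constants are
$\Gamma=(4\pi n_{e}/3)^{1/3}/T$ and $\sigma=Z/T$. Energy conservation keeps
the electrons apart, so the dynamics $e^{tL}$ generated by the Liouville
operator $L$ exists for all times. It preserves every norm $\|\cdot\|_{q}$.

The observables are the sums $A[a]=\sum_{i}a(x_{i})$, with $x=(\br,\bv)$.
Special cases are the densities $A[f]$, with $f=f(\br)$, and the currents
$J[\ba]=A[\bv\cdot\ba(\br)]$. Their correlation functions are
\begin{equation}
C_{AB}(t)=\langle(e^{tL}\delta A)\,\delta B\rangle,\qquad
\delta A=A-\langle A\rangle .
\label{CAB}
\end{equation}

Let $\mathcal{S}_{1}$ be the closed span in $L^{2}$ of the constants and the
sums $A[a]$. Let $\mathcal{S}_{2}$ be spanned by $\mathcal{S}_{1}$ together
with \emph{all} functions of the positions. Denote the orthogonal projections
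by $P_{1}$ and $P_{2}$. Two approximations $C^{(1)}_{AB}$ and $C^{(2)}_{AB}$
are defined by replacing $L$ in (\ref{CAB}) with
\begin{equation}
L_{k}=P_{k}LP_{k},\qquad k=1,2.
\end{equation}
Appendix \ref{appA} realizes these as skew-adjoint operators and reduces them
to the one electron phase space. The result is
$C^{(2)}_{AB}(t)=\int dx\,n\phi\,a\,\chi(x,t)$, where $n\phi\chi(x,0)$ is the
exact covariance of $B$ with the phase space density, and
\begin{equation}
(\partial_{t}+\mathcal{L}_{0})\chi
+\beta\bv\cdot\nabla\!\int dx'\,\mathcal{V}_{ee}(\br,\br')n(\br')\phi(v')\chi(x',t)
=-\beta\,\bv\cdot\mathsf{E}\bs(\br,t).
\label{kin}
\end{equation}
Here $\mathcal{L}_{0}=\bv\cdot\nabla-\nabla\mathcal{V}_{ie}\cdot\nabla_{\bv}$
and $\mathcal{V}_{ie}=-T\ln n$, while $-\beta\mathcal{V}_{ee}$ is the direct
correlation function. The right side contains the displacement of the fluid,
\begin{equation}
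\bs(\br,t)=\int_{0}^{t}dt'\int d\bv\,\phi(v)\,\bv\,\chi(x,t'),
\label{disp}
\end{equation}
and the elastic operator
\begin{align}
\mathsf{E}\bs(\br)={}&\nabla\nabla(V-\mathcal{V}_{ie})\cdot\bs
+\int d\br'\,\frac{n_{2}(\br,\br')}{n(\br)}\nabla\nabla G(\br-\br')\cdot[\bs(\br)-\bs(\br')]
\nonumber\\
&+\nabla\!\int d\br'\,\mathcal{V}_{ee}(\br,\br')\,\nabla'\cdot(n\bs)(\br').
\label{E}
\end{align}
The approximation $C^{(1)}$ follows from (\ref{kin}) with zero on the right
side, and is the Markovian theory of Ref.~\onlinecite{WD}. Both theories are
determined by $n$ and $n_{2}$. The operator $\mathsf{E}$ is nonnegative, and it
vanishes if the static correlations are replaced by their mean field forms.

\subsection{Short times}

The following function of the positions is used throughout:
\begin{equation}
W[\bu]=\sum_{i}\left[\mathbf{F}_{i}\cdot\bu(\br_{i})+T\nabla\cdot\bu(\br_{i})\right],
\qquad\mathbf{F}_{i}=-\nabla_{i}U.
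\end{equation}
It is the velocity average of $LJ[\bu]$. For any function $Y$ of the
positions, integration by parts gives
\begin{equation}
\langle W[\bu]\,Y\rangle=-T\Big\langle\sum_{i}\bu(\br_{i})\cdot\nabla_{i}Y\Big\rangle .
\label{parts}
\end{equation}
Let $C_{f}$ be the autocorrelation function of the density $A[f]$.

\begin{theorem}\label{thm1}
For all $Z$, $T$, $n_{e}$, $\ell$, and smooth $f$,
\begin{align}
C_{f}(t)-C_{f}^{(1)}(t)&=\frac{Tt^{4}}{24}\int d\br\,n\,\nabla f\cdot\mathsf{E}\nabla f+o(t^{4}),\\
|C_{f}(t)-C_{f}^{(2)}(t)|&\leq\frac{t^{6}}{720}\|L^{3}A[f]\|_{2}^{2}.
\end{align}
The coefficient of $t^{4}$ is strictly positive unless $f$ is constant.
\end{theorem}

\emph{Proof.} Each function is the cosine transform of a positive measure. Its
moment of order $2m$ is $\|L^{m}\delta A[f]\|_{2}^{2}$, or the same with
$L_{k}$ in place of $L$. Now
\[
LA[f]=J[\nabla f]\in\mathcal{S}_{1},\qquad
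L^{2}A[f]=W[\nabla f]+A[\bv\bv:\nabla\nabla f-T\nabla^{2}f]\in\mathcal{S}_{2}.
\]
Hence $C^{(1)}_{f}$ has the exact zeroth and second moments. Its fourth moment
is too small by $\|(1-P_{1})W[\nabla f]\|_{2}^{2}$, which is evaluated by
(\ref{Eform}). If this vanishes, the pair part of $W$ belongs to
$\mathcal{S}_{1}$. The sectors $N=0,1,2$ then force
$[\nabla f(\br)-\nabla f(\br')]\cdot\nabla G(\br-\br')=0$. Letting
$\br'\to\br$ gives $\nabla\nabla f=0$, so the periodic function $f$ is
constant. For $C^{(2)}_{f}$ the fourth moment is exact too, and the sixth is
$\|P_{2}L^{3}A[f]\|_{2}^{2}\leq\|L^{3}A[f]\|_{2}^{2}$. The bound follows
because $\cos y-1+y^{2}/2-y^{4}/24$ lies between $-y^{6}/720$ and $0$.
$\square$

\section{Error at Finite Times}
\label{sec3}

Fix a number $K\geq1$ and assume
\begin{equation}
n_{e}\geq1/K,\qquad0<T\leq Kn_{e},\qquad
|\partial^{\gamma}w|\leq Kw\quad(|\gamma|\leq8).
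\label{hyp}
\end{equation}
The second condition says that the Debye length far from the ion is at most a
fixed multiple of $\delta$. The third holds for the soft core potential
$-Z/\sqrt{1+r^{2}}$. It also holds for the exponential form factor when its
cusp is rounded by $r\to\sqrt{r^{2}+a^{2}}$, with any fixed $a>0$. For a given
$K$, both $\Gamma$ and $\sigma$ range over all positive values. The state
studied in Ref.~\onlinecite{WD} has $n_{e}\simeq0.015$ and $T=4$, so the first
two conditions hold there with one $K$ for all $Z$.

In the following, $\kappa$ denotes a positive constant that may change from
line to line, and $X\lesssim Y$ means $X\leq\kappa Y$. In this Section such
constants depend only on $K$. Define
\begin{equation}
\N=\max n_{+},\qquad\tau=\sqrt{\N}\,t,\qquad\bxi=\bv/\sqrt{T},\qquad
\epsilon=\sqrt{T/\N}\leq\sqrt{K}.
\end{equation}
Thus $\N$ is of the order of $Z+n_{e}\delta^{3}$. Up to constants, $\tau$ is
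the time in plasma periods of the core and $\epsilon$ is the Debye length of
the core.

\subsection{Mean field reference}

Let $p$ be the Poisson - Boltzmann density,
\begin{equation}
T\ln(p/n_{e})=G*(n_{+}-p).
\label{PB}
\end{equation}
It is shown in Appendix \ref{appB} that
\begin{equation}
n_{e}\leq p\leq\N,\qquad n_{+}\lesssim p\lesssim n_{+},\qquad
|\partial^{\gamma}\ln p|\lesssim1\quad(1\leq|\gamma|\leq8).
\label{PBbounds}
\end{equation}
An overbar denotes the Maxwellian average over $\bxi$, and $Qg=g-\overline{g}$.
The Vlasov equation linearized about $p\phi$, acting on observables, can be
written as
\begin{equation}
\partial_{\tau}g=\epsilon\mathcal{L}_{p}g+\N^{-1}\bxi\cdot\nabla\nabla G*(p\bu),\qquad
\partial_{\tau}\bu=\overline{\bxi g},
\label{vlasov}
\end{equation}
with $\mathcal{L}_{p}=\bxi\cdot\nabla+\nabla\ln p\cdot\nabla_{\bxi}$. This
system preserves the integrated continuity equation
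\begin{equation}
\overline{g}=\epsilon\,p^{-1}\nabla\cdot(p\bu).
\label{cont}
\end{equation}
For a vector field, let $\|\ba\|_{*}$ be the sum of the $L^{4/3}(d\br)$ norms of
its derivatives of orders $0$ to $7$.

\begin{theorem}\label{thm2}
Assume (\ref{hyp}) and $\N\geq\kappa$. Let $\ba$, $\ba'$ be smooth, and let
$g$ solve (\ref{vlasov}) with $g=\bxi\cdot\ba$ and $\bu=0$ at $\tau=0$. Then
for $A=J[\ba]$, $B=J[\ba']$, and all $t\geq0$,
\begin{equation}
\Big|C_{AB}(t)-T\!\int d\br\,p\,\overline{\bxi g}\cdot\ba'\Big|
+\big|C_{AB}(t)-C^{(2)}_{AB}(t)\big|
\lesssim T\N^{5/6}e^{\kappa\tau}\|\ba\|_{*}\|\ba'\|_{*}.
\label{main}
\end{equation}
For a smooth density,
\begin{equation}
|C_{f}(t)-C^{(2)}_{f}(t)|\lesssim T\N^{-1/6}e^{\kappa\tau}\|\nabla f\|_{*}^{2}.
\label{maindens}
\end{equation}
The constants do not depend on $Z$, $T$, $n_{e}$, or $\ell$.
\end{theorem}

The natural size of a current correlation in the core is $T\N$. The relative
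error is therefore $\N^{-1/6}$ for a fixed number of plasma periods, and it
remains small up to a multiple of $\ln\N$ periods. The proof uses the ion only
through $n_{+}\geq n_{e}$ and $|\partial^{\gamma}n_{+}|\leq Kn_{+}$. It
applies without change to any number of fixed ions at any positions.

\subsection{Approximate solution of the Liouville equation}

A direct derivation of the Vlasov equation requires the variance of the
density fluctuations, which is not known at strong coupling. This is avoided by
representing a density perturbation through the displacement that produces it.
Put $\hat{L}=L/\sqrt{\N}$ and $\hat{W}=W/\sqrt{T\N}$, so that
\[
\hat{L}=\sum_{i}\Big(\epsilon\,\bxi_{i}\cdot\nabla_{i}+\frac{\mathbf{F}_{i}}{\epsilon\N}\cdot\nabla_{\bxi_{i}}\Big),
\qquad
\hat{W}[\bu]=\sum_{i}\Big(\frac{\mathbf{F}_{i}\cdot\bu}{\epsilon\N}+\epsilon\nabla\cdot\bu\Big),
\]
and define
\begin{equation}
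X[g,\bu]=A[Qg]+\hat{W}[\bu]\in\mathcal{S}_{2}.
\label{trial}
\end{equation}
Let $\nu=\sum_{j}\delta_{\br_{j}}-p$, and let $\nu_{i}$ be the same with electron
$i$ omitted. By (\ref{PB}), $\mathbf{F}_{i}=T\nabla\ln p(\br_{i})+\delta\mathbf{F}_{i}$.
The fluctuations of the force and of its gradient are
\begin{equation}
\delta\mathbf{F}_{i}=-\int\nabla G(\br_{i}-\br')\,d\nu_{i}(\br'),\qquad
\mathbf{D}_{i}=\int\nabla\nabla G(\br_{i}-\br')\cdot[\bu(\br_{i})-\bu(\br')]\,d\nu_{i}(\br').
\label{fluct}
\end{equation}
Separate each term of $\hat{L}A[Qg]$ into its Maxwellian average and the rest.
Since $\overline{\nabla_{\bxi}g}=\overline{\bxi g}$,
\begin{equation}
\hat{L}A[Qg]=\hat{W}[\overline{\bxi g}]+A[\epsilon Q\mathcal{L}_{p}Qg]
+\frac{1}{\epsilon\N}\sum_{i}\delta\mathbf{F}_{i}\cdot Q\nabla_{\bxi}g .
\end{equation}
Equation (\ref{PB}) also gives
$\sum_{j}\nabla_{i}\nabla_{j}U\cdot\bu(\br_{j})
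=-T\nabla\nabla\ln p\cdot\bu-\nabla\nabla G*(p\bu)+\mathbf{D}_{i}$ at $\br_{i}$.
Therefore
\begin{equation}
\hat{L}\hat{W}[\bu]=A\Big[\epsilon^{2}\bxi\cdot\nabla\frac{\nabla\cdot(p\bu)}{p}
+\frac{\bxi\cdot\nabla\nabla G*(p\bu)}{\N}\Big]
+\frac{1}{\N}\sum_{i}\big[(\bxi_{i}\cdot\nabla\bu)\cdot\delta\mathbf{F}_{i}-\bxi_{i}\cdot\mathbf{D}_{i}\big].
\label{LW}
\end{equation}
When (\ref{cont}) holds, the first term in the bracket of $A$ is
$\epsilon\mathcal{L}_{p}\overline{g}$. The last two equations then add up to
\begin{equation}
\hat{L}X[g,\bu]=X\big[\epsilon\mathcal{L}_{p}g+\N^{-1}\bxi\cdot\nabla\nabla G*(p\bu),\ \overline{\bxi g}\big]+R,
\label{identity}
\end{equation}
\begin{equation}
R=\sum_{i}R_{i},\qquad
R_{i}=\frac{1}{\N}\Big[\delta\mathbf{F}_{i}\cdot\big(\epsilon^{-1}Q\nabla_{\bxi}g+\bxi_{i}\cdot\nabla\bu\big)-\bxi_{i}\cdot\mathbf{D}_{i}\Big].
\label{R}
\end{equation}

At fixed positions the $R_{i}$ are independent and have zero mean. The size of
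$R$ is thus determined by the fluctuation seen by one electron at a time, and
no decay of spatial correlations is needed. Divide the box into cubes $\alpha$
of side between $1/2$ and $1$. Let $\Lambda_{\alpha}$ be the supremum of
\[
|\nabla\bu|+|\nabla\nabla\bu|+\epsilon^{-1}\big(\overline{|Q\nabla_{\bxi}g|^{2}}\big)^{1/2}
\]
within distance $2$ of $\alpha$, and let
$\Lambda=(\sum_{\alpha}\Lambda_{\alpha}^{4/3})^{3/4}$. Two estimates are proved
in Appendix \ref{appC}. The first is
\begin{equation}
\|R\|_{4/3}+\|P_{2}R\|_{2}\lesssim\Lambda\,\N^{1/3}.
\label{Rbound}
\end{equation}
The second is that the solution in Theorem \ref{thm2} satisfies
\begin{equation}
\Lambda(\tau)+\|\overline{\bxi g}\|_{*}\lesssim e^{\kappa\tau}\|\ba\|_{*},
\label{Lbound}
\end{equation}
in spite of the factor $\epsilon^{-1}$ in the definition of $\Lambda$.

\subsection{Proof of Theorem \ref{thm2}}

Take $\|\ba\|_{*}=\|\ba'\|_{*}=1$. By (\ref{identity}), the function
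$X(\tau)=X[g(\tau),\bu(\tau)]$ obeys $\partial_{\tau}X=\hat{L}X-R$. As it lies
in $\mathcal{S}_{2}$, it also obeys $\partial_{\tau}X=\hat{L}_{2}X-P_{2}R$. Its
initial value is $A[\bxi\cdot\ba]$. Duhamel's formula, (\ref{Rbound}), and
(\ref{Lbound}) give
\begin{equation}
\|e^{tL}A[\bxi\cdot\ba]-X(\tau)\|_{4/3}+\|e^{tL_{2}}A[\bxi\cdot\ba]-X(\tau)\|_{2}
\lesssim\N^{1/3}e^{\kappa\tau}.
\end{equation}
The sum $A[\bxi\cdot\ba']$ is Gaussian at fixed positions, so
$\|A[\bxi\cdot\ba']\|_{4}^{2}=\sqrt{3}\,\|\sum_{i}|\ba'(\br_{i})|^{2}\|_{2}$. This
is $\lesssim\N$ by Lemma \ref{lem1}(i) and Sobolev's inequality on each cube. By
H\"{o}lder's inequality, both $C_{AB}/T$ and $C^{(2)}_{AB}/T$ are within
$\kappa\N^{5/6}e^{\kappa\tau}$ of
\[
\langle X(\tau)A[\bxi\cdot\ba']\rangle=\int d\br\,n\,\overline{\bxi g}\cdot\ba' .
\]
By (\ref{lln}) and (\ref{Lbound}), replacing $n$ by $p$ costs at most
$\kappa\N^{3/5}\ln\N\,e^{\kappa\tau}$. This proves (\ref{main}).

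In both the exact and the projected dynamics, $-\ddot{C}_{f}$ is the
autocorrelation function of $J[\nabla f]$. Also $C_{f}(0)$ is the same in both,
and $\dot{C}_{f}(0)=0$. Two integrations over $t=\tau/\sqrt{\N}$ give
(\ref{maindens}). $\square$

\section{Example: Electric Field Autocorrelation Function}
\label{sec4}

The field at the ion is $A[\mathbf{e}]$, with $\mathbf{e}=-\nabla G*w$. Its
autocorrelation function is $C(t)=\sum_{k=1}^{3}C_{e_{k}}(t)$. Constants may now
depend on the fixed form factor. The Calder\'{o}n - Zygmund inequality gives
$\|\nabla e_{k}\|_{*}\lesssim1$, so Theorem \ref{thm2} yields
\begin{equation}
|C(t)-C^{(2)}(t)|\lesssim T\,(Z+n_{e})^{-1/6}e^{\kappa\tau}.
\label{field}
\end{equation}
This is a bound on the relative error. To see this, integrate (\ref{main}) twice
up to a small fixed $\tau$, and use $\int p|\nabla\mathbf{e}|^{2}\gtrsim\N$. For
large $\N$ and $\ell$ this gives $2C(0)\geq C(0)-C(t)\gtrsim T$.

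Now let $Z$ increase at fixed $n_{e}$ and $T$. The operator
\begin{equation}
\mathsf{K}\bu=-\nabla\nabla G*(w\bu)
\end{equation}
is bounded, symmetric, and nonnegative for the product
$(\bu,\bu')=\int w\,\bu\cdot\bu'$. It describes the oscillations of a cold
plasma with density profile $w$ \cite{cold}. If $\mathbf{i}_{k}$ are the constant
unit vectors, then $\nabla e_{k}=\mathsf{K}\mathbf{i}_{k}$.

The total force on the electrons is $W[\mathbf{i}_{k}]=-ZA[e_{k}]$, so
(\ref{parts}) gives the known sum rule $C(0)=(T/Z)\int n\,\nabla\cdot\mathbf{e}$.
From (\ref{PB}) and (\ref{PBbounds}), $p=Zw+O(\ln Z)$ uniformly. With
(\ref{lln}) it follows that
\[
C(0)=T\sum_{k}(\mathbf{i}_{k},\mathsf{K}\mathbf{i}_{k})+O(Z^{-2/5}\ln Z).
\]
For the time dependence use the form (\ref{split}) of the mean field solution.
As $\epsilon=O(Z^{-1/2})$, Duhamel's formula in $L^{2}(d\br)$ gives
$\overline{\bxi g}=\cos(t\sqrt{Z\mathsf{K}})\ba+O(Z^{-1/2}e^{\kappa\tau})$. Inserting
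this in (\ref{main}) and integrating twice,
\begin{equation}
C(t)=T\sum_{k}\big(\mathbf{i}_{k},\mathsf{K}\cos(t\sqrt{Z\mathsf{K}})\,\mathbf{i}_{k}\big)
+O\big(Z^{-1/6}e^{\kappa\sqrt{Z}t}\big).
\label{largeZ}
\end{equation}
This holds for the exact dynamics at every $\Gamma$, uniformly in the volume.

Three trends with increasing $Z$ are discussed in Refs.~\onlinecite{WD,talin}: a
growing covariance, a shrinking correlation time, and a region of
anti-correlation. Equation (\ref{largeZ}) gives their asymptotic forms for a
smooth ion. The covariance stops growing, and tends in the thermodynamic limit to
$4\pi T\int w^{2}$. The correlation time is proportional to $Z^{-1/2}$. The
limiting function starts out positive and has a bounded second time integral, so
it must become negative.

In Ref.~\onlinecite{WD} these trends were traced, for $Z\leq40$, to bound orbits,
with dynamical screening omitted. The orbits enter (\ref{vlasov}) only through
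$\epsilon\mathcal{L}_{p}$, and this term drops out of (\ref{largeZ}). For a smooth
ion of sufficiently large charge, the dynamical screening accounts for all of the
leading time dependence.

\section{Markovian Approximation at Weak Coupling}
\label{sec5}

The exponential form factor is singular at the origin and violates (\ref{hyp}).
The method still applies to it when $\sigma$ is bounded, and the elastic term can
then be omitted.

\begin{theorem}\label{thm3}
Let $w$ be the periodic sum of $e^{-r}/4\pi r$. Fix $\sigma$ and $n_{e}/T$ at any
positive values. Let $T\to\infty$ and $\ell\to\infty$, at any relative rate, so that
$\Gamma\to0$. Then for each $\tau_{0}$, and for both $k=1$ and $k=2$,
\begin{equation}
\sup_{0\leq t\leq\tau_{0}/\sqrt{n_{e}}}T^{-1}|C(t)-C^{(k)}(t)|\to0 .
\end{equation}
The same holds for $C_{f}$, with any fixed smooth $f$ of compact support.
\end{theorem}

The proof is in Appendix \ref{appD}. For $k=1$ this shows that the equation of
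Wrighton and Dufty, with its dynamical screening retained, is asymptotically exact
for any fixed number of plasma periods. The ion - electron coupling may be
arbitrarily strong.

\section{Discussion}

Projection onto single particle sums and arbitrary functions of the positions
gives the closed equation (\ref{kin}), which needs only the pair distribution. At
finite $\N$ it has the exact static correlations and the exact second and fourth
frequency moments of the density. The ordinary Vlasov equation lacks the static
correlations, and the Markovian approximation lacks the fourth moment. At large
$\N$ the equation is accurate over many plasma periods at any coupling. The small
parameter is the inverse of the charge in the core.

The following points are not settled here.

\begin{enumerate}
\item The constants are not evaluated, and the exponent $1/6$ is not claimed to be
optimal. The theorems do not give numerical error bars at $Z\leq40$. They also
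assume exact static correlations, so the error of a hypernetted chain input is a
separate matter.

\item Equation (\ref{kin}) contains no collisional relaxation. The bounds reach
logarithmically many periods, and say nothing about the infinite time integrals
that determine line widths.

\item Uniformity in the coupling is proved for densities and currents. For a
general function of the velocity, $\Lambda$ is of order $1/\epsilon$, and
(\ref{Rbound}) deteriorates at low temperature.

\item It is not shown that the Markovian approximation obeys Theorem \ref{thm2} at
strong coupling, nor that it fails there. The proof works for $\mathcal{S}_{2}$
because that space contains $W[\bu]$.

\item For the unrounded exponential potential the limit $\sigma\to\infty$ is not
covered. An electron may then be localized at the cusp and add a rapidly varying
part to the field.
\end{enumerate}

\appendix

\section{Evaluation of the projected generators}
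\label{appA}

Split $\mathcal{S}_{k}$ into parts odd and even under reversal of all velocities.
Consider $P_{k}L$ on the sums $A[a]$ with $a$ smooth, odd, and of polynomial growth
together with its derivatives. It maps the odd part into the even part. Its adjoint
equals $-P_{k}L$ on every even element in the domain of $L$, and these elements are
dense. It therefore has a closure $D_{k}$. Define $L_{k}$ as $D_{k}$ on the odd part
and $-D_{k}^{*}$ on the even part. This operator is skew-adjoint, and it agrees with
$P_{k}L$ on all the functions to which it is applied in this paper. Equation
(\ref{kin}) is the weak form of the resulting dynamics, as follows.

Let $X=e^{-tL_{2}}\delta B$, and define $\chi$ by
$\langle A[a]X\rangle=\int dx\,n\phi a\chi$. Write $X=\delta A[b]+X_{2}$, where $X_{2}$
is a function of the positions orthogonal to $\mathcal{S}_{1}$. The inverse of the
density covariance is $\delta(\br-\br')/n+\beta\mathcal{V}_{ee}$, by definition of the
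direct correlation function. Hence
\[
b=\chi+\beta\int dx'\,\mathcal{V}_{ee}\,n\phi\chi .
\]
The identity $\langle(LA)B\rangle=T\langle\{A,B\}\rangle$ for Poisson brackets holds in
the Gibbs ensemble. It also holds for one particle in the potential
$\mathcal{V}_{ie}$. Using both,
\[
\langle(LA[a])A[b]\rangle=T\int dx\,n\phi\{a,b\}=-\int dx\,n\phi\,a\,\mathcal{L}_{0}b .
\]
This gives the left side of (\ref{kin}), and is the whole result for $k=1$.

The velocity average of $LX_{2}$ vanishes, and that of $LA[b]$ is
$\beta W[\int d\bv\,\phi\bv\chi]$. Hence $X_{2}=-\beta(1-P_{1})W[\bs]$, with $\bs$ given
by (\ref{disp}). Its contribution to $\partial_{t}\langle A[a]X\rangle$ is
$\beta\langle W[\int d\bv\,\phi\bv a]X_{2}\rangle$. This is the right side of (\ref{kin})
if $\mathsf{E}$ is defined by
\begin{equation}
\int d\br\,n\,\bu\cdot\mathsf{E}\bs=\beta\langle W[\bu](1-P_{1})W[\bs]\rangle .
\label{Eform}
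\end{equation}
The mean force on an electron at $\br$ is $-\nabla\mathcal{V}_{ie}$. Equation
(\ref{parts}) therefore gives
\begin{align*}
\beta\langle W[\bu]W[\bs]\rangle=\int d\br\,n\,\bu\cdot\Big\{&\nabla\nabla V\cdot\bs
+\int d\br'\,\frac{n_{2}}{n}\nabla\nabla G\cdot[\bs(\br)-\bs(\br')]\\
&+(\nabla\bs)\cdot\nabla\mathcal{V}_{ie}-T\nabla\nabla\cdot\bs\Big\}.
\end{align*}
It also gives $\langle W[\bs]A[f]\rangle=T\int f\,\nabla\cdot(n\bs)$. With the inverse
covariance above,
\[
\beta\langle W[\bu]P_{1}W[\bs]\rangle=-\int d\br\,n\,\bu\cdot\nabla
\Big\{T\nabla\cdot\bs-\bs\cdot\nabla\mathcal{V}_{ie}+\int d\br'\,\mathcal{V}_{ee}\nabla'\cdot(n\bs)\Big\}.
\]
The difference of the last two expressions yields (\ref{E}).

\section{Equilibrium estimates}
\label{appB}

\subsection{Poisson - Boltzmann density}

With $y=\ln(p/n_{e})$, equation (\ref{PB}) reads
\begin{equation}
\frac{T}{4\pi}(\ell^{-2}-\nabla^{2})y+p=n_{+}.
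\label{PBdiff}
\end{equation}
The constants $0$ and $\ln(\N/n_{e})$ are sub- and supersolutions, and $p$ increases
with $y$. There is thus a unique solution, and $n_{e}\leq p\leq\N$. Let
$y_{+}=\ln(n_{+}/n_{e})$, whose derivatives are bounded by (\ref{hyp}). At a maximum of
$y-y_{+}$, equation (\ref{PBdiff}) gives $p\leq n_{+}+\kappa T\lesssim n_{+}$. At a
minimum it gives $n_{+}\leq p+\kappa T(1+y)\lesssim p$, since $T\leq Kn_{e}$. Hence
$p/n_{+}$ is bounded above and below.

On differentiating (\ref{PBdiff}), one finds that
$[(T/4\pi)(\ell^{-2}-\nabla^{2})+p]\partial^{\gamma}y$ equals $\partial^{\gamma}n_{+}$ minus
$p$ times a polynomial in derivatives of $y$ of orders $1$ to $|\gamma|-1$. The maximum
principle and induction on $|\gamma|$ complete the proof of (\ref{PBbounds}).

\subsection{Fluctuating potential}

In the rest of this Appendix, only (\ref{PB}) and the conditions
\begin{equation}
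1/K\leq p\leq\N,\qquad T\leq K\N
\label{weak}
\end{equation}
are used, with $\N$ large. Define
\[
\psi=G*\nu,\qquad\psi_{i}=G*\nu_{i},\qquad M=\N^{3/5},\qquad\eta=\N^{-1/5},
\]
and let $\av_{B}$ be the spatial average over a ball $B$.

\begin{lemma}\label{lem1}
The following hold for each $1\leq q<\infty$, with constants that depend only on $K$
and $q$.

(i) The number $N_{B}$ of electrons in a ball of radius $\rho\leq1$ obeys
$\|N_{B}\|_{q}\lesssim1+\N\rho^{3}$.

(ii) There is $c_{0}>0$ such that $n_{2}(\br,\br')\leq\N n(\br)$ and
$n_{3}(\br,\br',\br'')\leq\N^{2}n(\br)$ whenever $\br'$ and $\br''$ are within
$d=c_{0}\N^{-1/3}$ of $\br$.

(iii) For every ball of radius $\eta$, $\|\av_{B}|\psi|\,\|_{q}\lesssim M\ln\N$.
\end{lemma}

\emph{Proof.} By (\ref{PB}), adding an electron at $\br$ multiplies the weight of a
configuration by $p(\br)e^{-\beta\psi(\br)}$. This gives the insertion formula
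\cite{widom}
\begin{equation}
\Big\langle\sum_{i}F(\br_{i};\nu_{i})\Big\rangle=\int d\br\,p(\br)\langle F(\br;\nu)e^{-\beta\psi(\br)}\rangle .
\label{insert}
\end{equation}
Next, let $\psi'=G*(\mu-p)$ for any positive measure $\mu$. The mean value inequality for
$\ell^{-2}-\nabla^{2}$ gives, for $\rho\leq1$,
\begin{equation}
\psi'(\br)\geq\gamma_{\rho}\av_{B(\br,\rho)}\psi'-\kappa\N\rho^{2},
\qquad\tfrac12\leq\gamma_{\rho}\leq1 .
\label{mean}
\end{equation}
Here $1/\gamma_{\rho}$ is the average of $\sinh(r/\ell)/(r/\ell)$ over the ball. The last
term bounds the potential of the part of $p$ inside it.

\emph{Step 1: mean potential in the presence of fixed charges.} Let $\varrho$ be a finite
sum of point masses with positive weights of total $k$. Let
$\langle\cdot\rangle_{\varrho}$ be the ensemble with the extra weight
$\exp(-\beta\int\psi\,d\varrho)$, and put $\Psi=\langle\psi\rangle_{\varrho}+G*\varrho$. The
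electron density in this ensemble is
$pe^{-\beta G*\varrho}\langle e^{-\beta\psi}\rangle_{\varrho}$. It is bounded, and by Jensen's
inequality it is at least $pe^{-\beta\Psi}$. Hence
\[
(\ell^{-2}-\nabla^{2})\Psi\geq4\pi p\,(e^{-\beta\Psi}-1).
\]
So $\Psi$ is strictly superharmonic wherever it is negative. It cannot have a negative
minimum, and therefore $\Psi\geq0$. Applying (\ref{mean}) to
$\langle\psi\rangle_{\varrho}\geq-G*\varrho$ gives
$\langle\psi\rangle_{\varrho}\geq-\kappa(k/\rho+\N\rho^{2})$ everywhere. Now switch on a
further mass at $\br$, from $0$ to $s$, and integrate this bound. The result, for every
$\rho\leq1$, is
\begin{equation}
\ln\langle e^{-\beta s\psi(\br)}\rangle_{\varrho}\leq\kappa\beta s\Big(\frac{k+s}{\rho}+\N\rho^{2}\Big).
\label{sphere}
\end{equation}

\emph{Step 2: proof of (i) and (ii).} By (\ref{insert}) and (\ref{sphere}), the $k$ electron
densities obey
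\begin{equation}
\frac{n_{k}(\br_{1},\dots,\br_{k})}{n_{k-1}(\br_{1},\dots,\br_{k-1})}
\leq\N\exp\beta\Big[\kappa\Big(\frac{k}{\rho}+\N\rho^{2}\Big)-\sum_{j<k}G(\br_{k}-\br_{j})\Big].
\label{ratio}
\end{equation}
Let all the points lie in a ball $B$ of radius $c_{0}\rho$, with $c_{0}$ small. For
$\rho=\N^{-1/3}$ and $k=2,3$ the exponent is negative, which proves (ii). For general
$\rho$, multiply the first $k$ inequalities (\ref{ratio}). When $k\geq\max(2,\N\rho^{3})$,
the total repulsion is at least a constant times $k^{2}/c_{0}\rho$, and the positive terms
are at most $2\kappa k^{2}/\rho$. Then $n_{k}\leq\N^{k}$, so the probability that
$N_{B}\geq k$ is at most $(\N|B|)^{k}/k!$. This proves (i) for radii up to $c_{0}$. Larger
balls are covered by a bounded number of these.

\emph{Step 3: lower tail of $\psi$.} In (\ref{sphere}) take $k=0$, $s=T/M$, and $\rho=\eta$.
Since $T/(M^{2}\eta)\leq K$ and $\N\eta^{2}=M$, the negative part $\psi_{-}$ satisfies
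\begin{equation}
\langle e^{\psi_{-}(\br)/M}\rangle\lesssim1 .
\label{lower}
\end{equation}

\emph{Step 4: upper tail.} Let $\theta$ be a smooth probability density supported in the ball
of radius $\eta$, with $\theta\lesssim\eta^{-3}$ everywhere and $\theta\gtrsim\eta^{-3}$ on
the ball of half that radius. Put $\psi_{\theta}=\theta*\psi$ and
$F=\langle e^{\lambda\psi_{\theta}}\rangle$, with $0<\lambda\leq1/M$. Let $\br$ be a maximum
of $F$, and suppose $F(\br)\geq1$. Then
$\langle\psi_{\theta}e^{\lambda\psi_{\theta}}\rangle\geq0$ there, by Jensen's inequality. Since
$0\geq\nabla^{2}F\geq\lambda\langle e^{\lambda\psi_{\theta}}\nabla^{2}\psi_{\theta}\rangle$ at
$\br$, the equation for $G$ gives
\begin{equation}
(\theta*p)(\br)\,F(\br)\leq\Big\langle\sum_{i}\theta(\br-\br_{i})\,e^{\lambda\psi_{\theta}(\br)}\Big\rangle .
\label{maxF}
\end{equation}

Consider first the terms with $\psi_{i}(\br_{i})>\kappa_{1}M$. By (\ref{insert}) they
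contribute at most $\exp(\kappa\lambda/\eta-\beta\kappa_{1}M)$ times the left side. Now
$\lambda/\eta\leq\N^{-2/5}$ and $\beta M\geq\N^{-2/5}/K$. For a large constant $\kappa_{1}$
this factor is below $1-\N^{-2/5}$.

For any other term, (\ref{mean}) applied to $\psi_{i}$ gives
$\av_{B(\br_{i},2\eta)}\psi\lesssim M$. The ball $B(\br_{i},2\eta)$ contains $B(\br,\eta)$, so
\[
\psi_{\theta}(\br)\leq\kappa M+\kappa_{2}\av_{B(\br,3\eta)}\psi_{-},\qquad\kappa_{2}\geq1 .
\]
Choose $\lambda=1/(2\kappa_{2}M)$. By Schwarz's inequality, Jensen's inequality,
(\ref{lower}), and (i), these terms contribute at most $\kappa\N$. Thus (\ref{maxF}) gives
$\max F\lesssim\N^{7/5}$, and the positive part of $\psi_{\theta}$ has $L^{q}$ norm
$\lesssim M\ln\N$. Since $\theta*|\psi|=\psi_{\theta}+2\theta*\psi_{-}$, a bounded covering by
balls of radius $\eta/2$ gives (iii). $\square$

For a smooth function $f$,
$\int(n-p)f=(4\pi)^{-1}\int\langle\psi\rangle(\ell^{-2}-\nabla^{2})f$. Part (iii) therefore
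implies
\begin{equation}
\Big|\int d\br\,(n-p)f\Big|\lesssim\N^{3/5}\ln\N\sum_{\alpha}\sup_{\alpha}\big(|f|+|\nabla^{2}f|\big).
\label{lln}
\end{equation}

\section{Estimate of the remainder}
\label{appC}

\subsection{Proof of (\ref{Rbound})}

Only (\ref{weak}) is needed here. Put $r_{*}=\N^{-2/3}$, so that $r_{*}<d<\eta$. Write
$R=R^{c}+R^{m}+R^{f}$. The first part collects the terms of (\ref{fluct}) from electrons $j$
with $r_{ij}<r_{*}$, the second those with $r_{*}\leq r_{ij}<d$, and the third everything
else. At fixed positions, each part is a sum over $i$ of independent terms of zero mean.

\emph{Distant part.} Let $k(\br')$ be either of the kernels in (\ref{fluct}), and
$r=|\br'-\br_{i}|$. Let $\zeta(r/\eta)$ be a smooth cutoff equal to $0$ for $r\leq\eta$ and
$1$ for $r\geq2\eta$. Then
\[
\int k\zeta\,d\nu_{i}=\frac{1}{4\pi}\int d\br'\,\psi\,(\ell^{-2}-\nabla'^{2})(k\zeta).
\]
Away from $\br_{i}$, the operator $\ell^{-2}-\nabla'^{2}$ annihilates the force kernel. Applied
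to the kernel of $\mathbf{D}_{i}$ it gives at most
$\kappa(|\nabla\bu(\br')|r^{-4}+|\nabla\nabla\bu(\br')|r^{-3})$. Terms with derivatives of
$\zeta$ are of order $\eta^{-4}$ and are confined to $\eta\leq r\leq2\eta$. The part with
$1-\zeta$ is bounded in absolute value. For $\br_{i}$ in cube $\alpha$ this gives
\begin{align}
\N\big(\overline{|R^{f}_{i}|^{2}}\big)^{1/2}\lesssim{}&
\Lambda_{\alpha}\Big[\sum_{j:\,d\leq r_{ij}\leq2\eta}r_{ij}^{-2}+\N\eta
+\int_{\eta\leq r\leq1}d\br'\,\frac{|\psi|}{r^{4}}\Big]\nonumber\\
&+\sum_{\alpha'}\frac{\Lambda_{\alpha'}}{(1+r_{\alpha\alpha'})^{3}}\int_{\alpha'}d\br'\,|\psi| ,
\label{far}
\end{align}
where $r_{\alpha\alpha'}$ is the distance between the cubes. Let
$\tilde{\Lambda}_{\alpha}=\sum_{\alpha'}\Lambda_{\alpha'}(1+r_{\alpha\alpha'})^{-3}$. Young's
inequality with exponents $4/3$, $4/3$, and $2$ gives
$\sum_{\alpha}\tilde{\Lambda}_{\alpha}^{2}\lesssim\Lambda^{2}$.

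Divide $\alpha$ into $O(\N)$ cells of diameter at most $d$. In each cell the right side of
(\ref{far}) is bounded by one random variable, obtained by measuring distances from the center
of the cell and enlarging the ranges by constant factors. The $L^{4}$ norm of this variable is
$\lesssim\tilde{\Lambda}_{\alpha}\N^{4/5}\ln\N$. Indeed, Lemma \ref{lem1}(i) on dyadic balls
bounds the sum over $j$ by $\kappa\N\eta$, and Lemma \ref{lem1}(iii) bounds the first integral
by $\kappa\eta^{-1}M\ln\N$ and each of the others by $\kappa M\ln\N$. The number of electrons
in a cell has bounded $L^{2}$ norm. Schwarz's inequality then gives
\[
\|R^{f}\|_{2}^{2}\lesssim\Lambda^{2}\N^{3/5}\ln^{2}\N .
\]

\emph{Intermediate part.} Expand the square of the sum over $j$. By Lemma \ref{lem1}(ii) and
$\int_{\alpha}n\lesssim\N$,
\[
\|R^{m}\|_{2}^{2}\lesssim\N^{-2}\sum_{\alpha}\Lambda_{\alpha}^{2}\,\N\Big(\frac{\N}{r_{*}}+\N^{2}d^{2}\Big)
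\lesssim\Lambda^{2}\N^{2/3}.
\]

\emph{Close pairs.} Let $S_{i}=\sum_{j:\,r_{ij}<r_{*}}r_{ij}^{-2}$, and let $\alpha(i)$ be the
cube of electron $i$. At fixed positions the mean of $|R^{c}|^{4/3}$ is at most the power $2/3$
of its variance. It is therefore $\lesssim\sum_{i}(\Lambda_{\alpha(i)}S_{i}/\N)^{4/3}$. Also
\[
S_{i}^{4/3}\leq\sum_{j}r_{ij}^{-8/3}+\sum_{j\neq l}r_{ij}^{-2}r_{il}^{-2/3},
\]
with the sums restricted to distances below $r_{*}$. Lemma \ref{lem1}(ii) gives
\[
\|R^{c}\|_{4/3}^{4/3}\lesssim\Lambda^{4/3}\N^{-1/3}\big(\N r_{*}^{1/3}+\N^{2}r_{*}^{10/3}\big)
\lesssim\Lambda^{4/3}\N^{4/9}.
\]
Finally, $R^{c}$ is orthogonal to all functions of the positions. Hence $P_{2}R^{c}=A[a]$,
where $a(x)$ is the mean of $R^{c}_{i}$ given $x_{i}=x$, and $\overline{a}=0$. Lemma
\ref{lem1}(ii) gives $\overline{a^{2}}\lesssim\Lambda_{\alpha}^{2}r_{*}^{2}$ on $\alpha$, so
$\|P_{2}R^{c}\|_{2}^{2}=\int n\,\overline{a^{2}}\lesssim\Lambda^{2}\N r_{*}^{2}$. Together these
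bounds prove (\ref{Rbound}).

\subsection{Proof of (\ref{Lbound})}

Let $|g|_{k}$ be the sum of the $L^{4/3}(d\br\,d\bxi)$ norms of
$(1+\xi^{2})^{-5/2}\partial^{\gamma}g$, over derivatives in $\br$ and $\bxi$ with
$|\gamma|\leq k$. The vector field $\epsilon\mathcal{L}_{p}$ preserves volume. By
(\ref{PBbounds}), its $\bxi$ component and its derivatives of orders $1$ to $7$ are bounded.
Differentiating the transport equation shows that $e^{\epsilon\tau\mathcal{L}_{p}}$ increases
$|\cdot|_{k}$ by at most a factor $e^{\kappa\tau}$, for $k\leq7$.

Convolution with $\nabla\nabla G$ is bounded on $L^{4/3}$ by the Calder\'{o}n - Zygmund
inequality, and by scaling the bound is independent of $\ell$. Since $p/\N$ has bounded
derivatives, the other terms of (\ref{vlasov}) are bounded operators for the norm
$|g|_{7}+\|\bu\|_{*}$. Gronwall's inequality gives
$|g|_{7}+\|\bu\|_{*}\lesssim e^{\kappa\tau}\|\ba\|_{*}$. This also bounds
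$\|\overline{\bxi g}\|_{*}$.

To remove the factor $\epsilon^{-1}$, write
\begin{equation}
g=\bxi\cdot\mathbf{m}+\epsilon g_{1},\qquad
\partial_{\tau}\mathbf{m}=\N^{-1}\nabla\nabla G*(p\bu),\qquad
\partial_{\tau}g_{1}=\epsilon\mathcal{L}_{p}g_{1}+\mathcal{L}_{p}(\bxi\cdot\mathbf{m}),
\label{split}
\end{equation}
with $\mathbf{m}=\ba$ and $g_{1}=0$ initially. Then
$\|\mathbf{m}\|_{*}+|g_{1}|_{6}\lesssim e^{\kappa\tau}\|\ba\|_{*}$. The first term of $g$ is linear
in $\bxi$, so $\epsilon^{-1}Q\nabla_{\bxi}g=Q\nabla_{\bxi}g_{1}$. In six dimensions, five
derivatives in $L^{4/3}$ control the supremum on a unit cube. Summation over cubes gives
$\Lambda\lesssim|g_{1}|_{6}+\|\bu\|_{*}$, which proves (\ref{Lbound}).

\section{Proof of Theorem \ref{thm3}}
\label{appD}

Constants now depend on $\sigma$ and $n_{e}/T$. The functions $0$ and $\sigma G*w$ are sub- and
supersolutions of (\ref{PBdiff}), so $y$ is bounded. Let $\N$ be a fixed multiple of $T$ that
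exceeds $p$. Then $\epsilon$ is fixed and (\ref{weak}) holds, so Lemma \ref{lem1} and
(\ref{Rbound}) apply. Inequality (\ref{ratio}) with $k=1$ gives $n\lesssim\N$.

The function $y-\sigma G*w$ has a bounded Laplacian, so $\nabla y$ is bounded. It suffices to
prove the theorem along a subsequence of any given sequence. By elliptic estimates, one can
assume that $p/\N$ converges to a function $p_{\infty}$, locally with all derivatives, away
from the origin.

The force of the ion is bounded but discontinuous at the origin. Trajectories of bounded speed
that enter a ball of radius $\rho$ during a given time have measure $O(\rho^{2})$. Almost every
trajectory therefore avoids the origin and exists for all times. This applies both to the
many-body dynamics and to the flow of $\mathcal{L}_{\infty}$, defined as $\mathcal{L}_{p}$ with
$p_{\infty}$ in place of $p$.

As in Section \ref{sec3}, it is enough to compare the autocorrelation functions of
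$A[\bxi\cdot\ba]/\sqrt{\N}$, for $\ba=\nabla e_{k}$ or $\nabla f$. These fields converge in
$L^{2}$ as $\ell\to\infty$. Since $n\lesssim\N$ and all three dynamics are unitary, $\ba$ may be
replaced by a fixed smooth field of compact support.

\subsection{Exact and extended dynamics}

On functions odd in $\bxi$, with $p_{\infty}$ times the Maxwellian as weight, consider
\[
\mathcal{H}g=-\epsilon^{2}\mathcal{L}_{\infty}^{2}g-\bxi\cdot\nabla\nabla\frac{1}{r}*\big(p_{\infty}\overline{\bxi g}\big).
\]
The domain consists of smooth functions of compact support that vanish near $\br=0$. Both terms
are nonnegative, and the second is bounded. Suppose $g$ is orthogonal to the range of
$1-\mathcal{L}_{\infty}^{2}$. Then $g(x_{s})+g(x_{-s})=2g(x)\cosh s$ along almost every trajectory
$x_{s}$. The flow preserves the norm, so $g=0$. Thus $\mathcal{H}$ is essentially self-adjoint.

Given $z>0$ and $\varepsilon_{0}>0$, choose $g_{0}$ in the domain so that
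$(z^{2}+\mathcal{H})g_{0}/z$ is within $\varepsilon_{0}$ of $\bxi\cdot\ba$. Set
\[
g=g_{0}+\frac{\epsilon}{z}\mathcal{L}_{p}g_{0},\qquad\bu=\frac{1}{z}\overline{\bxi g_{0}} .
\]
This pair obeys (\ref{cont}), vanishes near the cusp, and has $\Lambda$ bounded along the
sequence. Identity (\ref{identity}) gives
\begin{equation}
(z-\hat{L})X[g,\bu]=A[\bxi\cdot\ba]+A[a_{0}]-R,\qquad
\limsup\N^{-1/2}\|A[a_{0}]\|_{2}\lesssim\varepsilon_{0},
\label{resolvent}
\end{equation}
with $a_{0}$ odd. The bound uses the local convergence of $p/\N$ and $G$, and the uniform
$r^{-3}$ decay of the nonlocal term.

Apply $(z-\hat{L})^{-1}$ or $(z-\hat{L}_{2})^{-1}P_{2}$ to (\ref{resolvent}), pair with
$A[\bxi\cdot\ba]/\N$, and use (\ref{Rbound}) and (\ref{lln}). Then let $\varepsilon_{0}\to0$. Both
Laplace transforms converge to the expectation of $z(z^{2}+\mathcal{H})^{-1}$ in the vector
$\bxi\cdot\ba$, for every $z>0$. The initial values converge to the squared norm of that vector.
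The spectral measures therefore have a common weak limit, with no loss of mass. Their cosine
transforms converge uniformly on bounded intervals. This proves the case $k=2$.

\subsection{Markovian dynamics}

It remains to approximate $\hat{W}[\bu]$ by a density. Define
\[
h=-\frac{\nabla\cdot(p\bu)}{p},\qquad f_{0}=\epsilon^{2}h+\frac{G*(ph)}{\N},\qquad
I=\int f_{0}\,d\nu,\qquad Y=\hat{W}[\bu]+\frac{I}{\epsilon}.
\]
Then $X[g,\bu]-Y\in\mathcal{S}_{1}$. By (\ref{LW}), $\hat{L}Y=R'$, where $R'$ is (\ref{R}) without
the term in $g$. It obeys (\ref{Rbound}). If $\|Y\|_{2}^{2}=o(\N)$, the preceding argument
applies to $X-Y$ with $P_{1}$ in place of $P_{2}$, and gives the same limit.

To show this, note first that
\[
\langle Y\hat{W}[\bu]\rangle=\langle Y\hat{L}A[\bxi\cdot\bu]\rangle=-\langle R'A[\bxi\cdot\bu]\rangle=O(\N^{5/6}).
\]
Next write
\[
\frac{I}{\epsilon^{2}}=\Big[\sum_{i}h(\br_{i})-\int d\br\,phe^{-\beta\psi}\Big]+\Theta,\qquad
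\Theta=\int d\br\,ph\,(e^{-\beta\psi}-1+\beta\psi).
\]
By (\ref{insert}), the mean of the bracket times $I$ is $\int nhf_{0}$. Hence
\begin{equation}
\epsilon^{-2}\langle I^{2}\rangle=\int d\br\,nhf_{0}+\langle\Theta I\rangle .
\label{DH}
\end{equation}
To estimate $\Theta$, take a ball $B$ of radius $\eta$ and subtract from $\psi$ the potential of
the charge $\nu$ in the doubled ball $2B$. What remains solves the homogeneous equation in $2B$.
Therefore
\[
(\av_{B}\psi^{2})^{1/2}\lesssim\av_{2B}|\psi|+N_{2B}/\eta+\N\eta^{2}.
\]
Use this with Lemma \ref{lem1}, (\ref{lower}), and $0\leq e^{-s}-1+s\leq s^{2}(1+e^{-s})$. Since
$\beta M\to0$ and $h$ has compact support,
\[
\|\Theta\|_{2}=O\big(\N\beta^{2}M^{2}\ln^{2}\N\big)=O\big(\N^{1/5}\ln^{2}\N\big).
\]
Equation (\ref{DH}) now gives $\|I\|_{2}=O(\sqrt{\N})$, and so $\langle\Theta I\rangle=o(\N)$. With
(\ref{parts}),
\[
\epsilon^{-1}\langle YI\rangle=\int d\br\,n\,(hf_{0}-\bu\cdot\nabla f_{0})+o(\N).
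\]
By (\ref{lln}), $n$ may be replaced by $p$, and the integral then vanishes on integration by
parts. Thus $\|Y\|_{2}^{2}=\langle Y\hat{W}[\bu]\rangle+\epsilon^{-1}\langle YI\rangle=o(\N)$, which
completes the proof. $\square$

\end{document}
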